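\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{parskip}
\usepackage{amssymb, amsmath, amsthm}
\usepackage{enumerate}
\usepackage[colorlinks=true]{hyperref}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\adj}{\operatorname{adj}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\Aobj}{\mathsf{A}}
\newcommand{\Eobj}{\mathsf{E}}

\title{Optimal Hardness of A/E-Design under Partition Constraints}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\vspace{-2em}

\begin{abstract}
We study the approximability of A/E-design under partition constraints, for integer vectors in $\R^d$ with $B$-bit coordinates. Bansal and Xu \cite{BX26} proved that the ratio $2^{\poly(d)+(1-\varepsilon)B}$ is NP-hard to achieve. We raise the coefficient of $B$ to $2(d-d^{\varepsilon})$. Assuming $\mathsf{FPT}\ne\mathsf{W}[1]$, we raise it to $2(d-g)$ for an arbitrarily slowly growing computable $g=g(d)$. This is the exact threshold, as we give a polynomial-time algorithm with coefficient $2(d-g)$ for every constant $g$.

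Large numbers are not needed for hardness. For every $L\ge1$, the ratio $(dL^2)^{d-d^{3/5}}$ is NP-hard to achieve for coordinates in $[-L,L]$, while on the same instances any nonsingular solution has ratio at most $d\,(dL^2)^d$.
\end{abstract}

\section{Introduction}

The input to an experimental design problem is a list of vectors $v_1,\ldots,v_N\in\R^d$, each describing a measurement that could be made. One selects a feasible set $S$ of $k$ measurements, and the error of the resulting least-squares estimate is governed by the inverse of $M(S):=\sum_{i\in S}v_iv_i^\top$ \cite{Puk06}. The A- and E-design problems ask to minimize
\[
\Aobj(S):=\tr(M(S)^{-1})
\qquad\text{and}\qquad
\Eobj(S):=\lambda_{\max}(M(S)^{-1}),
\]
and D-design asks to minimize $\det(M(S)^{-1})^{1/d}$. A singular $M(S)$ has infinite cost.

\paragraph{Cardinality constraints and D-design.}
If every set of size $k$ is feasible, all three problems have $\poly(d)$-approximations, and the ratio tends to $1$ as $k$ grows \cite{NST22,AZLSW21}. For D-design, such guarantees extend to the case where $S$ must be a base of a matroid. The optimum value can be estimated using stable and log-concave polynomials \cite{NS16,AGV18,MNST20}. For $k=d$, a good base can be found by exchange algorithms \cite{BLPST22}, or, for partition matroids, by continuous rounding \cite{BX26b}.

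\paragraph{Matroid constraints and A/E-design.}
For A/E-design under a matroid constraint, Brown, Laddha and Singh \cite{BLS24} gave a $(1+\varepsilon)$-approximation running in time $N^{O(d\log d/\varepsilon^2)}$. Bansal and Xu \cite{BX26} then showed that, already for partition matroids, no polynomial-time algorithm has ratio $2^{\poly(d)+(1-\varepsilon)B}$ unless $\mathsf P=\mathsf{NP}$. Here $B$ is the largest bit length of a coordinate. As in their construction, all coordinates in this paper are integers.

This is the strongest earlier hardness result that we know of, and it leaves a wide gap. If the coordinates lie in $[-L,L]$, then any base with $M(S)$ invertible has ratio at most
\begin{equation}\label{eq:trivial}
k\,(dL^2)^d\;\le\; k\cdot 2^{\,d\log_2 d+2dB}
\end{equation}
(see Lemma~\ref{lem:trivial}). So the right coefficient of $B$ could be anywhere between $1$ and $2d$. Moreover, the proof in \cite{BX26} takes $B$ polynomially large in $d$, and gives no exponential gap for small coordinates.

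\subsection{Our results}

We show that the trivial bound \eqref{eq:trivial} is essentially the truth. All our hard instances have $k=d$ parts, with one vector to be chosen from each.

\begin{theorem}\label{thm:hard}
The following hold for A/E-design with partition constraints and $k=d$.
\begin{enumerate}[(i)]
\item Unless $\mathsf P=\mathsf{NP}$, for no $\varepsilon\in(0,1)$ is there a polynomial-time algorithm with ratio
\[2^{\poly(d)+2(d-d^{\varepsilon})B}.\]
\item Let $f,g$ be computable functions, with $g$ nondecreasing and unbounded. Unless $\mathsf{FPT}=\mathsf W[1]$, there is no algorithm with ratio
$f(d)\cdot 2^{2(d-g(d))B}$ that runs in time $f(d)\cdot\poly(N,B)$.
\end{enumerate}
\end{theorem}

In particular, part (ii) rules out every computable ratio that depends on $d$ alone. It also shows that the exponent of $N$ in the algorithm of \cite{BLS24} must grow with $d$. The requirement that $g$ be unbounded cannot be dropped.

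\begin{theorem}\label{thm:alg}
For every integer $1\le g\le d$, A/E-design under any matroid constraint of rank $k\ge d$ has an algorithm with ratio $k\cdot d^{O(d)}\cdot2^{2(d-g)B}$ and running time $N^{O(g)}\poly(B)$.
\end{theorem}

Thus, assuming $\mathsf{FPT}\neq\mathsf W[1]$, for a computable nondecreasing $g(d)\le d$ the ratio $k\cdot2^{\poly(d)+2(d-g(d))B}$ is achievable in polynomial time \emph{if and only if $g$ is bounded}. Theorem~\ref{thm:alg} also explains the term $d^\varepsilon$ in part (i): NP-hardness with $d^{o(1)}$ in its place would put $\mathsf{NP}$ in time $2^{n^{o(1)}}$.

Our last result covers coordinates of every size, and shows that the factor $d^d$ in \eqref{eq:trivial} is necessary as well.

\begin{theorem}\label{thm:small}
Let $L\ge1$ be an integer, either a constant or a function of $d$ computable in time $\poly(d)$. Unless $\mathsf P=\mathsf{NP}$, no polynomial-time algorithm has ratio $(dL^2)^{d-d^{3/5}}$ for A/E-design with partition constraints, $k=d$, and coordinates in $[-L,L]$.
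\end{theorem}

For vectors in $\{-1,0,1\}^d$ and $k=d$, the optimal ratio is therefore $d^d$ up to a factor $2^{o(d)}$. We do not claim that the lower-order term $d^{3/5}$ is optimal.

Both reductions build on the idea of Bansal and Xu \cite{BX26} that the residual of a hard linear equation can be made to appear in the inverse of a triangular matrix. They use the residual once. We use many copies of it as links in a long chain of multiplications. For Theorem~\ref{thm:small}, the chain is adapted from the ill-conditioned matrices of H{\aa}stad \cite{Has94} and Alon and V\~u \cite{AV97}. The algorithm uses the exchange graph of Brown, Laddha, Pittu, Singh and Tetali \cite{BLPST22}.

\section{Preliminaries}

A partition matroid has parts $P_1,P_2,\ldots$ and capacities $b_1,b_2,\ldots$, and its bases are the sets with exactly $b_a$ elements in $P_a$. General matroids, which appear only in the algorithms, are given by independence oracles. We assume that $d\ge2$ and that some base has finite cost. The notation $\|\cdot\|$ stands for the Euclidean or operator norm.

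If $|S|=d$ and $V_S$ is the square matrix with columns $v_i$, $i\in S$, then
\[
\Aobj(S)=\|V_S^{-1}\|_F^2,\qquad \Eobj(S)=\|V_S^{-1}\|^2 .
\]
For every $S$ we have $\Eobj(S)\le\Aobj(S)\le d\,\Eobj(S)$. In the reductions we bound $\Aobj$ from above in the YES case and $\Eobj$ from below in the NO case, which handles both objectives at once.

\begin{lemma}[The trivial bound]\label{lem:trivial}
Suppose that all coordinates lie in $[-L,L]$. Every invertible $V_S$ satisfies
\begin{equation}\label{eq:adj}
\|V_S^{-1}\|_F^2\le d\,(dL^2)^{d-1}/\det(V_S)^2,
\end{equation}
and every set $S$ of size $k$ has $\Eobj(S)\ge1/(kL^2)$. Hence every base of finite cost is a $k(dL^2)^d$-approximation.
\end{lemma}
\begin{proof}
The norm of a row of $\adj V_S$ is the volume spanned by $d-1$ columns of $V_S$, which is at most $(\sqrt dL)^{d-1}$. This gives \eqref{eq:adj}. Next, $\lambda_{\min}(M(S))\le\tr(M(S))/d\le kL^2$. Finally, a base of finite cost contains $d$ linearly independent vectors, their determinant is a nonzero integer, and adding vectors does not increase the cost.
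\end{proof}

A base of finite cost can be found by matroid intersection.

\paragraph{Zero-sum selection.}
We reduce from the following problem. Given finite sets $W_1,\ldots,W_s\subset\Z$, written in binary, decide whether one can select $w_j\in W_j$ with $\sum_jw_j=0$. The case $W_j=\{\pm w_j\}$ is the NP-complete problem \textsc{Partition} \cite{Karp72}.

The problem is also $\mathsf W[1]$-hard with parameter $s$. It is a colored form of $k$-\textsc{Sum} \cite{DF95,ALW14}, which Ohsaka \cite{Ohs22} used for determinant maximization. We recall the standard reduction from $r$-\textsc{Clique} on a graph with vertex set $[\nu]$. Use vectors with a coordinate $(a,b)$ for all distinct $a,b\in[r]$.
\begin{itemize}
\item For each $a$, make a set with one vector for each vertex $x$. This vector has value $x$ in all coordinates $(a,b)$, and is zero elsewhere.
\item For each $a<b$, make a set with one vector for each ordered pair $(x,x')$ of adjacent vertices. This vector has $-x$ in coordinate $(a,b)$ and $-x'$ in coordinate $(b,a)$, and is zero elsewhere.
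\end{itemize}
A selection with sum zero exists iff there is an $r$-clique. Every coordinate of every such sum is less than $\nu$ in absolute value, so we may read the vectors as integers in base $\nu$.

\section{The Reduction and Hardness}\label{sec:hard}

In this section we prove Theorem~\ref{thm:hard}. The idea is as follows.

If $H$ is the shift $e_i\mapsto e_{i+1}$ and $R$ is large, then $(I-RH)^{-1}$ has an entry $R^{d-1}$, which is about the largest that \eqref{eq:adj} allows. We divide this chain into short segments, and join consecutive segments by a link of weight $\sum_jw_j$, where the $w_j\in W_j$ are chosen by the base. In the NO case every link is a nonzero integer, and the chain is intact. In the YES case all links can be made zero, and only the short segments remain.

The difficulty is that each link needs $s$ columns in which to make its choices. Giving it $s$ coordinates of its own would shorten the chain too much. Instead, each link borrows coordinates that the chain is already using, in the spirit of catalytic computation \cite{BCKLS14}. This creates unwanted entries in $H$. We arrange that in the YES case they form a commutator, which a change of basis removes.

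\subsection{The Construction}

Let $W_1,\ldots,W_s$ be an instance of zero-sum selection, with all numbers at most $w_{\max}\ge1$ in absolute value. Put $\ell:=s+2$, and let $d\ge2\ell$ be any multiple of $\ell$. Define the $d\times d$ matrix $C$ by
\[
Ce_i=e_{i+1}\ \text{ if }\ell\nmid i,\qquad Ce_i=0\ \text{ if }\ell\mid i .
\]
So $C$ is the shift within segments of length $\ell$, and $C^\ell=0$.

There is a link for each $p\in\{\ell,2\ell,\ldots,d-\ell\}$. For such $p$ and $j\in[s]$, let
\[
c_{pj}:=(I-jC)e_{p+1}=e_{p+1}-je_{p+2},
\qquad
b_{pj}^\top:=e_p^\top\prod_{i\in[s]\setminus\{j\}}(I-iC).
\]
The vector $b_{pj}$ is supported on $\{p-s+1,\ldots,p\}$, and its $p$-th coordinate is $1$. In particular, it vanishes on the first two coordinates of every segment. For a choice of numbers $w_{pj}\in W_j$, set
\begin{equation}\label{eq:H}
H:=C+\sum_{p,j}w_{pj}\,c_{pj}b_{pj}^\top .
\end{equation}

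We now change basis so that each $w_{pj}$ affects a single column. For fixed $p$, the vectors $b_{p1},\ldots,b_{ps}$ are the coefficient vectors of the polynomials $\prod_{i\ne j}(1-iu)$. These are linearly independent, since only the $j$-th one is nonzero at $u=1/j$. So the matrix $\Theta$, obtained from $I$ by replacing row $p-s+j$ with $b_{pj}^\top$ for all $p$ and $j$, is invertible. Let $T:=\adj\Theta$, so that $b_{pj}^\top T=\det(\Theta)\,e_{p-s+j}^\top$. For an integer $R\geq 1$ to be fixed later, let
\begin{equation}\label{eq:V}
V:=(I-RH)\,T=(I-RC)\,T-R\det(\Theta)\sum_{p,j}w_{pj}\,c_{pj}e_{p-s+j}^\top .
\end{equation}
Column $p-s+j$ of this integer matrix depends only on $w_{pj}$, and the remaining columns are fixed. The $i$-th part of our instance consists of the possible values of the $i$-th column. Thus the matrices $V_S$ of the bases are exactly the matrices \eqref{eq:V}.

\subsection{Analysis}

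Define
\[
Y:=\sum_{p,j}j\,w_{pj}\,e_{p+1}b_{pj}^\top .
\]
Fix an integer $K\ge d$ that bounds $\|T\|$, $\|T^{-1}\|$, $\|H\|$ and $1+\|Y\|$ for every choice of the $w_{pj}$. The entries of the $b_{pj}$ are at most $(s+1)!$ in absolute value, and $T^{-1}=\Theta/\det\Theta$. So we can take $K=2^{\poly(d)}w_{\max}$, independently of $R$.

\begin{lemma}[Completeness]\label{lem:yes}
If $\sum_jw_{pj}=0$ for every $p$, then $\|V^{-1}\|_F^2\le K^9R^{2(\ell-1)}$.
\end{lemma}
\begin{proof}
By the definition of $c_{pj}$,
\[
c_{pj}b_{pj}^\top
=e_{p+1}b_{pj}^\top(I-jC)+j\bigl(e_{p+1}b_{pj}^\top C-Ce_{p+1}b_{pj}^\top\bigr).
\]
The row vector $b_{pj}^\top(I-jC)=e_p^\top\prod_{i\in[s]}(I-iC)$ does not depend on $j$. So the first terms cancel in \eqref{eq:H}, and $H=C+YC-CY$.

Every $b_{pj}$ is orthogonal to every $e_{p'+1}$ and to every $Ce_{p'+1}=e_{p'+2}$. Hence $Y^2=0$ and $YCY=0$. It follows that $(I+Y)^{-1}=I-Y$ and $H=(I+Y)\,C\,(I-Y)$. Therefore
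\[
V^{-1}=T^{-1}(I+Y)\Bigl(\sum_{r=0}^{\ell-1}R^rC^r\Bigr)(I-Y).
\]
This has operator norm at most $K^3\ell R^{\ell-1}\le K^4R^{\ell-1}$, and the Frobenius norm is at most $\sqrt K$ times larger.
\end{proof}

\begin{lemma}[Soundness]\label{lem:no}
If $\sum_jw_{pj}\ne0$ for every $p$ and $R\ge2K^{d+1}$, then $\|V^{-1}\|^2\ge R^{2(d-1)}/K^4$.
\end{lemma}
\begin{proof}
The matrix $H$ is strictly lower triangular. Its entry $(i+1,i)$ is $1$ if $\ell\nmid i$, and is $\sum_jw_{ij}$ otherwise. The entry $(d,1)$ of $H^{d-1}$ is the product of these, and so is a nonzero integer. Thus the entry $(d,1)$ of
\[
TV^{-1}=(I-RH)^{-1}=\sum_{r=0}^{d-1}R^rH^r
\]
has absolute value at least $R^{d-1}-dK^dR^{d-2}\ge R^{d-1}/2$. Hence $\|V^{-1}\|\ge R^{d-1}/(2K)\ge R^{d-1}/K^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
Given an integer $F\ge1$, take $R:=FK^{8d+13}$. The instance can be built in time polynomial in $d$, $\log F$ and the size of the zero-sum instance. Its coordinates are at most $(1+RK)K$ in absolute value, so $2^B\le K^4R$.

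In the YES case we use the same zero-sum selection in every link, and Lemma~\ref{lem:yes} applies. In the NO case Lemma~\ref{lem:no} applies to every base. The ratio of the two bounds is
\[
\frac{R^{2(d-\ell)}}{K^{13}}
\;\ge\;\frac{R^2}{K^{8d+13}}\cdot2^{2(d-\ell-1)B}
\;>\;F\cdot2^{2(d-s-3)B}.
\]
So an algorithm with ratio $F\cdot2^{2(d-s-3)B}$ decides zero-sum selection.

For (i), let $d\ge2\ell$ be the least multiple of $\ell$ with $d^\varepsilon\ge s+3$, and let $F:=2^{d^c}$ for any constant integer $c$. The reduction then runs in polynomial time. For (ii), let $d\ge 2\ell$ be the least multiple of $\ell$ with $g(d)\ge s+3$, and let $F:=\lceil f(d)\rceil$. Now $d$ and $F$ are computable functions of $s$, so this is a parameterized reduction.
\end{proof}

\section{The Matching Algorithm}\label{sec:alg}

We now prove Theorem~\ref{thm:alg}. The reduction above suggests the approach. If a good solution exists, then it cuts the chain in many places, and at one of these places only $O(g)$ vectors should be involved. We guess those vectors. The main work is to define a ``position along the chain'' for an arbitrary instance.

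Throughout this section $L:=2^B$, and $X\lesssim X'$ means $X\le d^{O(d)}X'$, with an absolute constant in the exponent.

\subsection{The Algorithm}

We first reduce to rank $d$. Let $S^\circ$ be an E-optimal base, and let $S\subseteq S^\circ$ be a $d$-subset with $|\det V_S|$ as large as possible. By Cramer's rule, each vector of $S^\circ$ equals $V_Sy$ for some $y$ with $\|y\|_\infty\le1$. So $M(S^\circ)\preceq kd\,M(S)$. Conversely, any independent $d$-set extends to a base of no greater cost. Hence, at the loss of a factor $kd$, we may truncate the matroid to rank $d$. We also delete its loops.

Call a base $S$ \emph{nonsingular} if $V_S$ is invertible, and let $\Delta:=\max_S|\det V_S|\ge1$, where $S$ ranges over bases. We use two results for matroids of rank $d$ from \cite{BLPST22}: their Theorem~1 and their ``Cycle to Determinant'' lemma.

\begin{theorem}[\cite{BLPST22}]\label{thm:blpst}
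\leavevmode
\begin{enumerate}[(a)]
\item A base $S$ with $|\det V_S|\gtrsim\Delta$ can be found in polynomial time.
\item Let $S_0$ be a nonsingular base, and write $v_x=\sum_{i\in S_0}a_{xi}v_i$ for $x\notin S_0$. Form the digraph with an arc $x\to i$ of weight $|a_{xi}|$ for all $x\notin S_0$ and $i\in S_0$, and an arc $i\to x$ of weight $1$ whenever $S_0-i+x$ is a base. If the product of the weights on some cycle with $2r$ arcs exceeds $2(r!)^3$, then some base $S$ has $|\det V_S|\ge2|\det V_{S_0}|$.
\end{enumerate}
\end{theorem}

The algorithm compares the following candidates, and returns the one with the smallest $\Aobj$-cost.
\begin{enumerate}
\item The base given by Theorem~\ref{thm:blpst}(a).
\item For each set of at most $36g$ elements, an arbitrary nonsingular base containing that set, if there is one. Such a base is found by matroid intersection.
\end{enumerate}
The running time is $N^{O(g)}\poly(B)$.

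\subsection{Analysis}

The next lemma supplies the positions. It gives a change of basis after which Hadamard's inequality is nearly tight, much like the scaling in \cite{NS16}, and it also bounds the range of the resulting lengths. Let
\[\Gamma:=(2d^4)^d\,d!\,\Delta.\]

\begin{lemma}[Scaling]\label{lem:scale}
There are an invertible matrix $\Phi$ and weights $\rho_x\in[L^{-d},dL]$ such that $\|\Phi v_x\|\le\rho_x$ for every element $x$, and
$\prod_{x\in S}\rho_x\le\Gamma\,|\det\Phi|$ for every base $S$.
\end{lemma}
\begin{proof}
Extend the matroid by adding, for each element, $d$ parallel copies that carry the vectors $L^{-d}e_1,\ldots,L^{-d}e_d$. A base that uses a new element has determinant at most $d!$ in absolute value. Let $S_0$ maximize $|\det V_{S_0}|$ in the extended matroid. Then $0<|\det V_{S_0}|\le d!\,\Delta$.

Take the digraph of Theorem~\ref{thm:blpst}(b) for $S_0$, and divide the weight of each arc $x\to i$ by $2d^3$. Since $2(r!)^3\le(2d^3)^r$ for $1\le r\le d$, no cycle now has product greater than $1$. Let $\mu_x\ge1$ be the largest product of weights along a walk that starts at $x$, including the empty walk. Then, for $x\notin S_0$ and $i\in S_0$,
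\[
|a_{xi}|\,\mu_i\le2d^3\mu_x,
\qquad\text{and}\qquad
\mu_x\le\mu_i\ \text{ if $S_0-i+x$ is a base.}
\]
Put $\Phi:=\diag(\mu_i:i\in S_0)\,V_{S_0}^{-1}$. The first inequality gives $\|\Phi v_x\|\le2d^4\mu_x$, and this also holds for $x\in S_0$. For any base $S$, the exchange property of matroids \cite[Chapter~39]{Sch03} gives a bijection $\pi:S\setminus S_0\to S_0\setminus S$ such that each $S_0-\pi(x)+x$ is a base. So by the second inequality,
\[
\prod_{x\in S}\|\Phi v_x\|\le(2d^4)^d\prod_{i\in S_0}\mu_i=(2d^4)^d\,|\det V_{S_0}|\,|\det\Phi|\le\Gamma\,|\det\Phi|.
\]
The inequality between the two ends is homogeneous in $\Phi$, so we may rescale $\Phi$ to have $\max_i\|\Phi e_i\|=1$. For an original element $x$, let $\rho_x:=\max(\|\Phi v_x\|,L^{-d})\le dL$. This is the largest value of $\|\Phi v\|$ among $x$ and its copies. Replacing elements of a base by their copies gives a base, and the lemma follows.
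\end{proof}

Let $S_*$ be an E-optimal base of the truncated matroid, and write $V_*:=V_{S_*}$.

\begin{lemma}[Cutting the chain]\label{lem:cut}
Suppose that $\Gamma\le L^g$, $\|V_*^{-1}\|\le L^g$ and $d\ge24g$. Then there is a set $S'\subseteq S_*$ of size at most $36g$ such that every nonsingular base $S\supseteq S'$ satisfies $\|V_S^{-1}V_*\|\lesssim L^{d-g}$.
\end{lemma}
\begin{proof}
Call $p_x:=\log_L\rho_x$ the position of $x$. Consider the disjoint windows $(\tau,\tau+12g]$ with $\tau=-12gc$ for $c=1,\ldots,\lfloor d/(12g)\rfloor-1$. There are at least $d/(36g)$ of them, and each has
\begin{equation}\label{eq:tau}
12g-d\le\tau\le-12g .
\end{equation}
Fix a window that contains the positions of at most $36g$ elements of $S_*$, and let $S'$ be the set of these elements. Let $S\supseteq S'$ be a nonsingular base, and write $V:=V_S$.

\emph{Step 1: the two bases agree in the middle of the window.}
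By Hadamard's inequality and $|\det V|\ge1$, we have $\prod_{x\in S}\rho_x\ge|\det\Phi|$. So by Lemma~\ref{lem:scale}, the sum $\sum_{x\in S}p_x$ is within $g$ of its maximum over all bases.

Let $n_S(t)$ be the number of $x\in S$ with $p_x>t$, and let $n(t)\ge n_S(t)$ be the rank of $\{x:p_x>t\}$. The greedy base attains $n(t)$ for all $t$, so $\int(n(t)-n_S(t))\,dt\le g$. The same holds for $S_*$. Hence $n_S(t)=n_{S_*}(t)$ outside a set of measure at most $2g$. Pick
\[
a\in[\tau,\tau+3g],\qquad b\in[\tau+9g,\tau+12g]
\]
at which equality holds. The two bases have equally many elements with positions in each of $(b,\infty)$, $(a,b]$ and $(-\infty,a]$. Since $S\supseteq S'$, their elements in $(a,b]$ are the same. Order the columns of $V$ and $V_*$ so that these three groups occupy index sets $I_1$, $I_2$ and $I_3$ respectively, and so that the columns in $I_2$ coincide.

\emph{Step 2: one block of the scaled matrix is small.}
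Let $D$ and $D_*$ be the diagonal matrices of the weights $\rho_x$ of the columns of $V$ and $V_*$. The matrices $U:=\Phi VD^{-1}$ and $U_*:=\Phi V_*D_*^{-1}$ have columns of norm at most $1$, and determinants at least $L^{-g}$ in absolute value. So they have norm at most $\sqrt d$, and their inverses have norm at most $\sqrt dL^g$. Define
\[
F:=U_*^{-1}U=D_*(V_*^{-1}V)D^{-1},\qquad G:=F^{-1}=D(V^{-1}V_*)D_*^{-1}.
\]
Then $\|G\|\lesssim L^g$. Write $F_{31}$ for the block with rows $I_3$ and columns $I_1$. As $\|V_*^{-1}V\|\lesssim L^{g+1}$ and $b-a\ge6g$, we have $\|F_{31}\|\lesssim L^{1-5g}$. We claim that
\begin{equation}\label{eq:G31}
\|G_{31}\|\le2\|G\|^2\|F_{31}\|\lesssim L^{1-3g}.
\end{equation}
The first inequality is immediate if $\|G\|\|F_{31}\|\ge1/2$, so assume otherwise. The columns of $F$ and $G$ in $I_2$ are those of the identity. So their principal submatrices $\bar F$ and $\bar G$ on $I_1\cup I_3$ are inverse to each other. Let $F_0$ be $\bar F$ with the block $F_{31}$ replaced by zero. Then $F_0$ is invertible, with $\|F_0^{-1}\|\le2\|G\|$. As $F_0$ is block triangular, the $(3,1)$ block of $F_0^{-1}$ is zero. The claim now follows from $\bar G-F_0^{-1}=\bar G(F_0-\bar F)F_0^{-1}$.

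\emph{Step 3: undoing the scaling.}
The entry $(i,j)$ of $V^{-1}V_*$ is $G_{ij}(D_*)_{jj}/D_{ii}$, and all weights lie in $[L^{-d},dL]$. We bound its absolute value in four cases.
\begin{itemize}
\item If $i\notin I_3$, then $D_{ii}\ge L^{12g-d}$ by \eqref{eq:tau}, so it is $\lesssim L^{d+1-11g}$.
\item If $i\in I_3$ and $j\in I_3$, then $(D_*)_{jj}\le L^{-9g}$ by \eqref{eq:tau}, so it is $\lesssim L^{d-8g}$.
\item If $i\in I_3$ and $j\in I_2$, it is zero.
\item If $i\in I_3$ and $j\in I_1$, it is $\lesssim L^{d+2-3g}$ by \eqref{eq:G31}.
\end{itemize}
As $g\ge1$, each of these bounds is at most $L^{d-g}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:alg}]
It suffices to show that some candidate $S$ has $\|V_S^{-1}\|\lesssim L^{d-g}\|V_*^{-1}\|$. If $d<24g$, then $S_*$ is itself a candidate. If $\|V_*^{-1}\|>L^g$, then every candidate works, by \eqref{eq:adj}. If $\Gamma>L^g$, then the first candidate has $|\det V_S|\gtrsim L^g$. In this case Lemma~\ref{lem:trivial} gives $\|V_S^{-1}\|\lesssim L^{d-1-g}$ and $\|V_*^{-1}\|\gtrsim1/L$, as needed.

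In the remaining case Lemma~\ref{lem:cut} applies. The set $S'$ has a nonsingular completion, namely $S_*$, so it yields a candidate $S$. This candidate satisfies $\|V_S^{-1}\|\le\|V_S^{-1}V_*\|\,\|V_*^{-1}\|\lesssim L^{d-g}\|V_*^{-1}\|$.
\end{proof}

\section{Hardness for Small Coordinates}\label{sec:small}

Finally, we prove Theorem~\ref{thm:small}. The chain of Section~\ref{sec:hard} gains a factor of about $L$ per coordinate. To match \eqref{eq:trivial} we need a gain of $\sqrt dL$, even when $L=1$. Following H{\aa}stad \cite{Has94} and Alon and V\~u \cite{AV97}, we obtain the extra factor by running the chain in the Fourier basis of the hypercube. This chain has many shortcuts that bypass the links. However, each shortcut moves up a level of the cube, so no path can use more than $\log_2d$ of them.

We start with H{\aa}stad's ordering of the Fourier basis.

\begin{lemma}[\cite{Has94}]\label{lem:order}
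The subsets of $[m]$ can be efficiently listed as $\alpha_1,\ldots,\alpha_{2^m}$, in nondecreasing order of size, so that $|\alpha_i\setminus\alpha_{i-1}|=1$ for all $i\ge2$.
\end{lemma}
\begin{proof}
We first list the $r$-subsets alone with this property, by induction on $m$. The cases $r=0$ and $r=m$ are trivial. Otherwise, list the $r$-subsets of $[m-1]$. Follow them by the sets $\beta\cup\{m\}$, where $\beta$ runs through a list of the $(r-1)$-subsets of $[m-1]$, relabeled so that the first $\beta$ lies in the last set already listed. Now concatenate the lists for $r=0,\ldots,m$, relabeling each so that its first set contains the last set of the previous list.
\end{proof}

\subsection{The Construction}

Let $w_1,\ldots,w_q$ be positive integers forming an instance of \textsc{Partition}. Write $2w_j=\sum_{b=0}^{t-1}w_{jb}2^b$ in binary, and put $s:=q+1+2t$. Let $m$ be the least even integer with $n:=2^m\ge s^{20}$. The dimension is
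\[
d:=n+s\sqrt n\le n+n^{0.55}.
\]

We describe each vector as a linear form in $d$ variables. The first $n$ variables are the values of a function $y:\{0,1\}^m\to\R$. Let $\chi_\alpha(\xi):=(-1)^{\sum_{j\in\alpha}\xi_j}$. With the order of Lemma~\ref{lem:order}, write
\[
z_i:=\sum_\xi\chi_{\alpha_i}(\xi)\,y(\xi),\qquad \kappa_i:=|\alpha_i| .
\]
Then $y=\frac1n\sum_iz_i\chi_{\alpha_i}$. We call $\kappa_i$ the level of $i$. The indices $i\in[n]$ are of three types. Each form below is a part on its own, unless stated otherwise.

\begin{enumerate}
\item (Initial index: $i\le m+1$, that is, $\kappa_i\le1$.) There is one form, $z_i$.

\item (Link index: $\sqrt n$ divides $i$. Note that $\sqrt n>m+1$.) There are $s$ new variables, namely $u_0,\ldots,u_q$ and $o_b,o_b'$ for $0\le b<t$, and $s+1$ parts. With the convention $o_t=o'_t=0$, the forms are
\begin{gather*}
u_0-z_{i-1},\qquad\quad u_j-\sigma_ju_0\quad(1\le j\le q),\\
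o_b-o_{b+1}-o'_{b+1}-\sum_{j=1}^qw_{jb}u_j\quad\text{and}\quad o_b'-o_b\quad(b=t-1,\ldots,0),\qquad\quad z_i-o_0 .
\end{gather*}
The part of $u_j$ contains two forms, one for each sign $\sigma_j=\pm1$. If all the chosen forms vanish, then by Horner's rule
\begin{equation}\label{eq:link}
z_i=2\Bigl(\sum_j\sigma_jw_j\Bigr)z_{i-1}.
\end{equation}

\item (Chain index: every other $i$.) Let $\gamma:=\alpha_{i-1}\cap\alpha_i$. There is one form, $\sum_\xi f_i(\xi)y(\xi)$, where
\[
f_i(\xi):=\tfrac12\bigl(\chi_{\alpha_{i-1}}(\xi)+\chi_{\alpha_i}(\xi)\bigr)\,\one[\xi_j=0\text{ for all }j\in\gamma]\;-\;L\,\chi_{\alpha_{i-1}}(\xi).
\]
The first term is either $0$ or $\chi_{\alpha_{i-1}}(\xi)$, so $f_i(\xi)\in\{\pm L,\pm(L-1)\}$.
\end{enumerate}
There are $d$ parts in all. Every coefficient is an integer in $[-L,L]$, since those of the first two types lie in $\{0,\pm1\}$.

\subsection{Analysis}

Fix a base $S$ and a vector $h\in\R^d$, and consider the system $V_S^\top x=h$. It sets each chosen form equal to the corresponding entry of $h$.

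Let $i$ be a chain index. We have $|\gamma|=\kappa_i-1$, and the indicator in $f_i$ equals $2^{-|\gamma|}\sum_{\beta\subseteq\gamma}\chi_\beta$. So
\[
f_i=2^{-\kappa_i}\sum_{\beta\subseteq\gamma}\bigl(\chi_{\alpha_i\setminus\beta}+\chi_{\alpha_{i-1}\setminus\beta}\bigr)-L\chi_{\alpha_{i-1}} .
\]
The $2^{\kappa_i}$ sets in this sum are distinct, and those with $\beta\ne\emptyset$ have size less than $\kappa_i$. Thus the equation of $i$ reads
\begin{equation}\label{eq:chain}
z_i=(2^{\kappa_i}L-1)\,z_{i-1}-\sum_{j\in J_i}z_j+2^{\kappa_i}h_i ,
\end{equation}
where $J_i\subseteq[i-2]$ is a set of $2^{\kappa_i}-2$ indices, all of level less than $\kappa_i$. In particular, the equations determine the $z_i$ and the link variables one after another, so $V_S$ is invertible.

\begin{lemma}[Completeness]\label{lem:yes2}
If $\sum_j\sigma_jw_j=0$ for some signs $\sigma_j$, then some base has $\Aobj(S)\le(dL^2)^{O(\sqrt d\log d)}$.
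\end{lemma}
\begin{proof}
Use these signs in every link, and let $\|h\|_\infty\le1$. In the link at $i$, each of the $s$ variables, and finally $z_i$, equals an entry of $h$ plus a $\{0,\pm1\}$-combination of $z_{i-1}$ and the preceding variables. By induction, each has the form $cz_{i-1}+c'$ with $|c|,|c'|\le2^s$, where $c$ does not depend on $h$. For $z_i$ we have $c=0$ by \eqref{eq:link}. So $|z_i|\le2^s$ at all link indices, and clearly also at all initial indices.

Let $Z_\kappa$ be the maximum of $2^s$ and all $|z_i|$ with $\kappa_i\le\kappa$. Then $Z_1=2^s$. At a chain index of level $\kappa$, equation \eqref{eq:chain} gives
\[
|z_i|\le3nL\cdot\max(|z_{i-1}|,Z_{\kappa-1}).
\]
Going back at most $\sqrt n$ steps from $i$, we reach a link index or an index of lower level, and there $|z|\le Z_{\kappa-1}$. Hence $Z_\kappa\le(3nL)^{\sqrt n}Z_{\kappa-1}$, and so $Z_m\le2^s(3nL)^{m\sqrt n}$.

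Every value $|y(\xi)|$ is at most $Z_m$, and every link variable is at most $2^{s+1}Z_m$ in absolute value. Letting $h$ range over the standard basis, we see that all entries of $V_S^{-1}$ are at most $2^{2s+1}(3nL)^{m\sqrt n}$ in absolute value. This proves the lemma, as $s\le n^{0.05}$.
\end{proof}

\begin{lemma}[Soundness]\label{lem:no2}
If $\sum_j\sigma_jw_j\ne0$ for all signs $\sigma_j$, then every base has $\Eobj(S)\ge(dL^2)^{d-O(d^{0.585})}$.
\end{lemma}
\begin{proof}
Let $h$ be the unit vector of the form $z_{m+1}$. Then $z_1=\cdots=z_m=0$ and $z_{m+1}=1$. We show by induction that $|z_i|\ge2|z_{i-1}|$ for all $i\ge2$. This is clear at initial indices, and follows from \eqref{eq:link} at link indices. At a chain index, the induction hypothesis gives $\sum_{j\le i-2}|z_j|\le|z_{i-1}|$. So by \eqref{eq:chain} and $\kappa_i\ge2$,
\[
|z_i|\ge(2^{\kappa_i}L-2)\,|z_{i-1}|\ge2|z_{i-1}| .
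\]

We now multiply these gains. Since $1-u\ge4^{-u}$ for $u\in[0,\frac12]$, the gain at a chain index is at least $2^{\kappa_i}L\cdot16^{-2^{-\kappa_i}}$. Over all $i\in[n]$, we have
\[
\prod_i2^{\kappa_i}L=(\sqrt nL)^n,\qquad\sum_i2^{-\kappa_i}=(3/2)^m\le n^{0.585}.
\]
At most $2\sqrt n$ indices are not chain indices, and each of them has $2^{\kappa_i}L\le nL$. Therefore
\[
|z_n|\ge(\sqrt nL)^n\,(nL)^{-2\sqrt n}\,16^{-n^{0.585}} .
\]
Finally, $\Eobj(S)\ge\|x\|^2\ge\|y\|^2\ge z_n^2/n$, and $(nL^2)^n\ge e^{-(d-n)}(dL^2)^n$. The lemma follows since $d-n\le n^{0.55}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:small}]
The dimension $d$ is polynomial in the size of the \textsc{Partition} instance and does not depend on $L$. So the reduction runs in polynomial time. By Lemmas~\ref{lem:yes2} and~\ref{lem:no2}, the gap between the NO and YES cases is at least $(dL^2)^{d-O(d^{0.585})}$, with an absolute constant in the exponent. This exceeds $(dL^2)^{d-d^{3/5}}$ once $d$ is larger than an absolute constant, and smaller instances can be solved directly.
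\end{proof}

\section{Declaration of Generative AI Use}
The results and the text of this paper were produced by an AI model. The proofs have not been refereed or checked by a proof assistant.

\end{document}
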